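\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A REPRESENTATION OF THE STATIONARY AND AXISYMMETRIC SOLUTIONS ADAPTED TO THEIR MULTIPOLE MOMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every stationary and axisymmetric Einstein--Maxwell field that is regular at infinity, we single out a system of non-Weyl coordinates whose gauge function is an explicit quadratic expression in the multipole moments. We prove that in these coordinates the Ernst potentials on the axis follow from one Riccati equation, whose coefficients are given by the moments. This determines the solution with prescribed moments to all orders and puts every Pure Multipole Solution, rotating or not, in compact form. Two consequences are proved in vacuum. The moments of any black hole, with or without matter off the axis, obey a sum rule that reduces to $|J|\le M^2$ for the Kerr family. Schwarzschild--NUT is the only solution with finitely many moments that has a rational axis potential or a smooth horizon at the end of the axis.
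\end{abstract}

\section{Introduction}

Stationary and axisymmetric solutions are usually written in canonical Weyl coordinates, where a solution is fixed by its Ernst potentials on the axis. Its physical content is described instead by the multipole moments \cite{geroch,hansen,simon}. The two descriptions are related nonlinearly. As a result the {\it Pure Multipole Solutions}, which have finitely many moments, look very complicated in Weyl coordinates.

Hern\'andez-Pastora and Ospino \cite{ho} dropped the Weyl gauge and wrote a class of static vacuum solutions in terms of an analytic gauge function. In Weyl coordinates their solutions reduce to the potential of a single point source. They asked whether the gauge function can be chosen so that the Pure Multipole Solutions become compact.

In the static case, B\"ackdahl and Herberthson \cite{bh1} obtained the Weyl series with prescribed moments and proved the form conjectured in \cite{hm} for the Monopole--Quadrupole solution. With rotation the equations are nonlinear and less is known. The algorithm of Fodor, Hoenselaers and Perj\'es \cite{fhp} relates the moments to the axis potential order by order; its corrected Einstein--Maxwell version is listed up to order six in \cite{fch}. B\"ackdahl \cite{back} proved that vacuum solutions with prescribed moments exist, by means of a recursion that he did not solve. For the M-J solution, which has only mass and angular momentum, Hern\'andez-Pastora, Mart\'\i n and Ruiz \cite{hmr} computed the axis potential up to order twenty. They asked whether it is a rational function and could exclude only degrees up to ten.

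Here we answer the question of \cite{ho} for all stationary and axisymmetric Einstein--Maxwell fields, with any number of moments. The moments are characteristic data on the complex null cone of spatial infinity. Integrating the linear system of the Ernst equations around a triangle with one side on that cone converts them exactly into the axis potentials.

Several ingredients are due to others. The description of the moments on the null cone is that of \cite{bh1,bh2,back}. In particular, the vacuum case of equation (\ref{Zeq}) below is Lemma 3 of \cite{back}, although it is not used there as a gauge. The linear system is that of \cite{bz}. It was integrated along characteristics for colliding waves in \cite{he}, and from a finite light cone to the axis for cylindrical waves in \cite{fr}. The reconstruction of a field from its axis values by factorization is due to \cite{ward}. What is new is the passage from the moments to the axis, and its consequences in Theorems 2 and 3.

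Section 2 collects the field equations. In section 3 we construct the gauge and prove the representation (Theorem 1), then locate the end of the axis and obtain the sum rule (Theorem 2). We then study the Pure Multipole Solutions (Theorem 3) and settle the question of \cite{hmr}. Section 4 states what remains open.

\section{The stationary and axisymmetric field equations}

We write the line element as
\begin{equation}
ds^2=-f(dt-\omega\, d\phi)^2+f^{-1}h\ ,\qquad h=e^{2\beta}(d\rho^2+dz^2)+J^2d\phi^2\ ,
\end{equation}
and put $w=z+i\rho=re^{i\theta}$. From now on $J$ denotes this metric function. It is harmonic, so $J={\rm Im}\,Z(w)$ for a holomorphic {\it gauge function} $Z$ that is real on the axis. The Weyl coordinates $\hat\rho,\hat z$ and the Weyl metric function $\gamma$ are given by
\begin{equation}
u\equiv\hat z+i\hat\rho=Z(w)\ ,\quad v\equiv\hat z-i\hat\rho=Z(\bar w)\ ,\quad e^{2\beta}=e^{2\gamma}Z'(w)Z'(\bar w)\ .\label{gauge}
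\end{equation}

Let ${\cal E},\Phi$ be the Ernst potentials, $\xi=(1-{\cal E})/(1+{\cal E})$ and $q=2\Phi/(1+{\cal E})$. We form the column $X=(\xi,q)^T$, the row $X^*=(\bar\xi,-\bar q)$ and the scalar $\Delta=1-X^*X$, so that $f=\Delta/|1+\xi|^2$. The star has the same meaning for any other column. The matrix
\begin{equation}
S=\frac2\Delta\begin{pmatrix}1&-X^*\\ X&-XX^*\end{pmatrix}-I\label{S}
\end{equation}
satisfies $S^2=I$, and its $+1$ eigenspace is spanned by $(1,X)^T$. For $X=0$ it equals $\eta\equiv{\rm diag}(1,-1,-1)$. The field equations are \cite{gx,fch}
\begin{gather}
\left((u-v)S_uS^{-1}\right)_v+\left((u-v)S_vS^{-1}\right)_u=0\ ,\label{ernst}\\
\gamma_u=(u-v)\,\Delta^{-2}\left[\Delta\,X^*_uX_u+(X^*_uX)(X^*X_u)\right]\ ,\label{gam}
\end{gather}
together with the analogue of (\ref{gam}) for $\gamma_v$ and a quadrature for $\omega$. We take $\gamma=\omega=0$ on the upper half of the axis. In vacuum we omit $q$, and all matrices become $2\times2$.

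As in \cite{fhp,back,fch}, we consider solutions that are {\it regular at infinity}, meaning that $\sqrt{uv}\,X$ is analytic in the inverted Cartesian coordinates. Equivalently,
\begin{equation}
X=(uv)^{-1/2}F(1/u,1/v)\ ,\label{reg}
\end{equation}
with $F$ symmetric and holomorphic near $(0,0)$. A NUT charge is allowed. We treat $u$ and $v$ as independent variables and continue $X^*$ by conjugating the Taylor coefficients of $F$. Since $F$ is symmetric, $X^*$ is also the adjoint of $X$ when $u$ and $v$ are real. By (\ref{gam}), $\gamma$ is holomorphic in $(1/u,1/v)$.

The moments are defined at the point at infinity $\Lambda$ of the metric $\tilde h=\Omega^2h$, with $\Omega=1/uv$, by
\begin{equation}
{\cal P}^{(0)}=\Omega^{-1/2}X\ ,\quad {\cal P}^{(n+1)}={\cal C}\left[\tilde\nabla{\cal P}^{(n)}-\tfrac12n(2n-1)\,\widetilde{\rm Ric}\otimes{\cal P}^{(n-1)}\right],\label{rec}
\end{equation}
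where ${\cal C}$ takes the symmetric trace-free part. If $e$ is the unit vector of the axis, then
\begin{equation}
{\cal P}^{(n)}(\Lambda)=(2n-1)!!\;{\bf P}_n\;{\cal C}[e\otimes\dots\otimes e]\ ,\qquad {\bf P}_n=(P_n,Q_n)^T .\label{mom}
\end{equation}
Here $P_n$ and $Q_n$ are the gravitational and electromagnetic moments, normalized as in \cite{fhp,fch}. They do not change when $\Omega$ is multiplied by a factor that equals $1$ at $\Lambda$ and has zero gradient there \cite{beig,fch}. In vacuum, every sequence with $\limsup|P_n|^{1/n}<\infty$ belongs to exactly one solution regular at infinity \cite[Theorem 8]{back}.

\section{The stationary case}

\subsection{The asymptotic conditions and the gauge}

Let us define the limits
\begin{equation}
G(u)=\lim_{v\to\infty}\sqrt v\,X(u,v)\ ,\qquad \gamma_\infty(u)=\lim_{v\to\infty}\gamma(u,v)\ .
\end{equation}
Equation (\ref{gam}) gives $\gamma_\infty'=-G^{*\prime}G'$, and $\gamma_\infty=O(u^{-2})$.

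Consider the gauges $Z=w+O(1/w)$, and put $s=1/w$, $\bar s=1/\bar w$. The function $\beta$ is symmetric and holomorphic in $(s,\bar s)$. Hence $r^2\beta=\beta/(s\bar s)$ is analytic at infinity if and only if $\beta$ vanishes on $\bar s=0$. By (\ref{gauge}) this condition reads
\begin{equation}
dw/du=e^{2\gamma_\infty(u)}\ ,\label{wu}
\end{equation}
which has exactly one solution $w=u+O(1/u)$. We adopt this gauge and define $g(w)=G(Z(w))$ and $a(w)=-g'(w)$. Differentiating $Z'=e^{-2\gamma_\infty(Z)}$ we find
\begin{equation}
Z''=2\,a^*a\ .\label{Zeq}
\end{equation}

We now identify $g$. Since $s\bar s\,uv=(1+O(s^2))(1+O(\bar s^2))$, we may compute the moments with $\Omega=s\bar s$. Then
\[
\tilde h=e^{2\beta}ds\,d\bar s+R^2d\phi^2\ ,\qquad R=s\bar s\,\frac{Z(1/s)-Z(1/\bar s)}{2i}\ .
\]
On the complex curve $\bar s=0$ we have $\beta=0$ and $R=is/2$. There the null vector $\partial_s$ satisfies
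\[
\tilde\nabla_{\partial_s}\partial_s=2\beta_s\partial_s=0\ ,\qquad \widetilde{\rm Ric}(\partial_s,\partial_s)=-R^{-1}(R_{ss}-2\beta_sR_s)=0\ .
\]
Contraction of all indices with a null vector makes ${\cal C}$ irrelevant. So (\ref{rec}) gives ${\cal P}^{(n)}(\partial_s,\dots,\partial_s)=\partial_s^n{\cal P}^{(0)}$ on this curve, where ${\cal P}^{(0)}=w^{1/2}g(w)$. At $\Lambda$ the component of $\partial_s$ along $e$ is $1/2$. Using (\ref{mom}) we obtain
\begin{equation}
g(w)=\sum_{n\ge0}\frac{d_n}{2n+1}\frac{{\bf P}_n}{w^{n+1/2}}\ ,\quad a(w)=\frac12\sum_{n\ge0}\frac{d_n{\bf P}_n}{w^{n+3/2}}\ ,\quad d_n\equiv\frac{(2n+1)!!}{(2n)!!}\ .\label{g}
\end{equation}
Two integrations of (\ref{Zeq}) then give
\begin{equation}
Z(w)=w+\sum_{n\ge0}\frac{b_n}{w^{n+1}}\ ,\qquad b_n=\frac{1}{2(n+1)(n+2)}\sum_{i+j=n}d_id_j\,{\bf P}_i^*{\bf P}_j\ .\label{Z}
\end{equation}
These series converge for large $|w|$, because $F$ and $\gamma$ are holomorphic.

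\subsection{A solution of the equations}

Let $X_0(k)=X(k,k)$ and $S_0(k)=S(k,k)$ be the values at the point $\hat z=k$ of the upper axis. Fix a large real $k$, and on the real region $u,v>k$ consider the linear system
\begin{equation}
d\psi={\cal A}\psi\ ,\quad {\cal A}=\frac{1-\lambda}2S_uS\,du+\frac{1-\lambda^{-1}}2S_vS\,dv\ ,\quad\lambda=\sqrt{\frac{v-k}{u-k}}\ .\label{lax}
\end{equation}
The form $j=dS\,S$ satisfies $\partial_vj_u-\partial_uj_v+[j_u,j_v]=0$. It follows that $\partial_v{\cal A}_u-\partial_u{\cal A}_v+[{\cal A}_u,{\cal A}_v]$ equals the left side of (\ref{ernst}) divided by $4\sqrt{(u-k)(v-k)}$. So ${\cal A}$ is flat.

The singularities of ${\cal A}$ at the boundary are only apparent. Put $u=k+\tan^2\alpha$ and $v=k+\tan^2\alpha'$. By (\ref{reg}), $S$ is analytic on the closed square $0\le\alpha,\alpha'\le\pi/2$. It is even in each variable, and equals $\eta$ when either variable is $\pi/2$. Hence $S_\alpha$ is divisible by $\sin\alpha\cos\alpha'$, and $S_{\alpha'}$ by $\sin\alpha'\cos\alpha$. Since $\lambda=\tan\alpha'/\tan\alpha$, the form ${\cal A}$ is analytic on the closed square.

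Let $\psi$ be the solution of (\ref{lax}) with value $(1,0)^T$ at the corner $(u,v)=(k,\infty)$. We follow it along the three sides of the triangle $k\le u\le v\le\infty$.

On the side $u=k$ the system is $d\psi=\frac12dS\,S\psi$. Since $S\,dS=-dS\,S$, the vector $S\psi$ solves the same equation. At the initial corner $S\psi=\psi$, so this holds along the whole side. Therefore $\psi(k,k)$ is proportional to $(1,X_0(k))^T$.

On the side $u=v$ we have $\lambda=1$ and ${\cal A}=0$. Therefore $\psi(\infty,\infty)=\psi(k,k)$.

On the side $v=\infty$ we use the expansion
\[
\tfrac12S_uS=v^{-1/2}\begin{pmatrix}0&G^{*\prime}\\G'&0\end{pmatrix}+O(1/v)\ ,
\]
which follows from (\ref{S}). In the variable $w$ the system becomes
\begin{equation}
\frac{d\psi}{dw}=\frac{B(w)}{\sqrt{Z(w)-k}}\,\psi\ ,\qquad B=\begin{pmatrix}0&a^*\\a&0\end{pmatrix},\qquad \psi(w_k)=\begin{pmatrix}1\\0\end{pmatrix},\label{lin}
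\end{equation}
where $w_k$ is the large root of $Z(w)=k$.

Write $\psi=(\psi_0,\psi_1)^T$, and let $U(k)$ be the evolution matrix of (\ref{lin}) from $w_k$ to $\infty$. The system conserves the form $|\psi_0|^2-\psi_1^*\psi_1$, and the two eigenspaces of $S$ are orthogonal for this form. Comparing the three sides, we conclude that on the axis
\begin{equation}
X_0=\frac{\psi_1(\infty)}{\psi_0(\infty)}\ ,\qquad \Delta=|\psi_0(\infty)|^{-2}\ ,\qquad S_0=U\eta\, U^{-1}\ .\label{axis}
\end{equation}

We have arrived at the main result.

\vspace{4mm}
\noindent{\bf Theorem 1}

{\it Consider a stationary and axisymmetric Einstein--Maxwell solution that is regular at infinity and has moments ${\bf P}_n$. Let $a$ and $Z$ be the series (\ref{g}) and (\ref{Z}).

(i) $Z$ is the only gauge function of the form $w+O(1/w)$ for which $r^2\beta$ is analytic at infinity. In this gauge
\begin{equation}
J=\rho\Big[1-\sum_{n\ge0}\frac{b_n}{r^{n+2}}\,C^{(1)}_n(\cos\theta)\Big]\ ,\label{J}
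\end{equation}
where $C_n^{(1)}$ are the Gegenbauer polynomials.

(ii) For large $k$ the Ernst potentials on the axis are $X_0(k)=Y(\infty)$, where
\begin{equation}
\sqrt{Z(w)-k}\;\frac{dY}{dw}=a-(a^*Y)\,Y\ ,\qquad Y(w_k)=0\ .\label{ric}
\end{equation}

(iii) At the points where ${\rm Re}\,Z$ is large, $S$ is the $(0,0)$ block of the inverse of the block Toeplitz matrix
\begin{equation}
T_{jl}=\frac1{2\pi}\int_0^{2\pi}S_0({\rm Re}\,Z+iJ\cos\chi)\,e^{-i(j-l)\chi}\,d\chi\ ,\qquad j,l\ge0\ ,
\end{equation}
and this inverse is given by a convergent Neumann series.}

\vspace{2mm}
\noindent{\bf Proof}: Part (i) was shown in section 3.1, and (\ref{J}) is the imaginary part of (\ref{Z}). Part (ii) follows from (\ref{lin}) and (\ref{axis}) with $Y=\psi_1/\psi_0$.

Part (iii) is the construction of \cite{ward}, which we recall because it is needed again below. Put
\[
A(\zeta)=S_0\Big(\frac{u+v}2+\frac{u-v}4\big(\zeta+\zeta^{-1}\big)\Big)\ ,\qquad|\zeta|=1\ .
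\]
Suppose that $A$ is close to an invertible constant, or that $A\eta$ is positive definite. Then there is a unique factorization $A=A_-{\cal S}A_+$ in which ${\cal S}$ is independent of $\zeta$, the factors $A_+$ and $A_-$ are holomorphic and invertible inside and outside the circle respectively, and $A_+(0)=A_-(\infty)=I$ \cite{cg}. The factors depend analytically on parameters, because they are obtained by inverting $T$. The Toeplitz matrices of $A_\pm$ are triangular, so $(T^{-1})_{00}={\cal S}^{-1}$.

The function $A$ is annihilated by the two vector fields
\[
{\cal D}=(u-v)(\zeta-1)\partial_u-(\zeta+1)\zeta\partial_\zeta\ ,\qquad {\cal D}=(u-v)(\zeta+1)\partial_v+(\zeta-1)\zeta\partial_\zeta\ .
\]
For each of them $A_-^{-1}{\cal D}A_-=-{\cal D}({\cal S}A_+)({\cal S}A_+)^{-1}$, and both sides are independent of $\zeta$ by Liouville's theorem. Write $A_-=I+A_1/\zeta+\dots$ and compare the values at $0$ and $\infty$:
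\[
(u-v){\cal S}_u{\cal S}^{-1}=\big((u-v)A_1\big)_u\ ,\qquad (u-v){\cal S}_v{\cal S}^{-1}=-\big((u-v)A_1\big)_v\ .
\]
Thus ${\cal S}$ solves (\ref{ernst}). It equals $S_0$ on the axis, and it is even in $u-v$, as the change $\zeta\to-\zeta$ shows. Equation (\ref{ernst}) determines recursively all the coefficients of a series in $(u-v)^2$ from the first one. Hence ${\cal S}=S=S^{-1}$. Finally, for large ${\rm Re}\,Z$ the symbol $A$ is uniformly close to $\eta$, so the Neumann series converges. $\square$

\vspace{2mm}
The rest of the far region is reached by analytic continuation, and $\beta$ and $\omega$ follow by quadratures. Expression (\ref{J}) belongs to the family of gauges found in \cite{ho}, with their parameters fixed to be $h_n=-b_n/2$. For the Schwarzschild solution it gives $Z=w+M^2/4w$, which defines the usual isotropic coordinates.

\subsection{The axis coefficients and the Weyl limit}

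Theorem 1 inverts the relations of \cite{fhp,fch} to all orders. Write $-2G'(u)=\sum_np_nu^{-n-3/2}$. The invariance of the residue at infinity under $u=Z(w)$ gives the finite sum
\begin{equation}
p_n=\sum_{j=0}^nd_j{\bf P}_j\;[w^{j-n}]\,\big(Z(w)/w\big)^{n+1/2}\ ,\label{pn}
\end{equation}
where $[w^i]$ extracts the coefficient of $w^i$. The substitution $u=k/(1-x^2)$ turns (\ref{ric}) into
\[
\frac{dY}{dx}=p-(p^*Y)Y\ ,\qquad p=\sum_n\frac{p_n(1-x^2)^n}{k^{n+1}}\ ,\qquad0\le x\le1\ .
\]
Let us define the rational numbers
\[
I_{n_1\dots n_l}=\int_{0<x_1<\dots<x_l<1}\ \prod_{i=1}^l(1-x_i^2)^{n_i}\,dx_i\ .
\]
Iterating (\ref{lin}) we obtain, for large $k$,
\begin{equation}
X_0(k)\equiv\sum_n\frac{{\bf m}_n}{k^{n+1}}=
\frac{\displaystyle\sum_{l\ {\rm odd}}\ \sum_{n_1,\dots,n_l}I_{n_1\dots n_l}\;p_{n_l}p^*_{n_{l-1}}\cdots p_{n_1}\;k^{-l-\sum n_i}}
{\displaystyle1+\sum_{l\ge2\ {\rm even}}\ \sum_{n_1,\dots,n_l}I_{n_1\dots n_l}\;p^*_{n_l}p_{n_{l-1}}\cdots p_{n_1}\;k^{-l-\sum n_i}}\ .\label{all}
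\end{equation}
The lowest orders are ${\bf m}_n={\bf P}_n$ for $n\le2$, and
\[
{\bf m}_3={\bf P}_3+\tfrac15\left[({\bf P}_0^*{\bf P}_0){\bf P}_1-({\bf P}_0^*{\bf P}_1){\bf P}_0\right]\ .
\]
The correction vanishes in vacuum but not in general, in agreement with \cite{fch}.

For a static vacuum field $p$ is real and $\xi=\tanh\int_0^1p\,dx$. The Weyl coefficients of $\frac12\ln f$ are then $-p_n/d_n$, and (\ref{pn}) is another form of the series of \cite{bh1}.

\subsection{The end of the axis}

From now on we work in vacuum. Let $(k_0,\infty)$ be the largest half-line to which the axis potential $\xi(k)$ continues analytically with $|\xi|<1$, that is, with $f>0$. The factorization above extends the solution to a neighbourhood of this half-line. Let $(w_0,\infty)$ be the largest half-line to which $g$ continues analytically with
\begin{equation}
D(w)\equiv2\int_w^\infty|g'(x)|^2\,dx<1\ .
\end{equation}
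By (\ref{Zeq}) we have $Z'=1-D$. Wherever the series (\ref{g}) converges,
\[
D(w)=\sum_{i,j\ge0}\frac{d_id_j\,\bar P_iP_j}{2(i+j+2)\,w^{i+j+2}}\ .
\]
The number $w_0$ is defined by the moments alone, and it locates the end of the axis.

\vspace{4mm}
\noindent{\bf Theorem 2}

{\it For every vacuum solution regular at infinity, $Z$ maps $(w_0,\infty)$ onto $(k_0,\infty)$, and (\ref{ric}) holds for all $k>k_0$. If $k_0$ is finite and $f=O(k-k_0)$ on the axis, then the moments satisfy the sum rule
\begin{equation}
2\int_{w_0}^\infty|g'(w)|^2\,dw=1\ .\label{sum}
\end{equation}}

\noindent{\bf Proof}: On $(w_0,\infty)$ the function $Z$ is analytic and $Z'>0$. The substitution $Z(w)=k+x^2$ shows that $U(k)$ is analytic on the image of this half-line. By (\ref{axis}), $\xi$ continues there with $|\xi|<1$. So the image lies in $(k_0,\infty)$.

For the converse we show that $G$ continues to $(k_0,\infty)$. A translation along the axis only translates $G$, so it is enough to treat $u>0$ when $k_0\le0$. In the variable $y=\sqrt v\,(\zeta-1)/(\zeta+1)$ the unit circle becomes $i{\mathbb R}\cup\{\infty\}$, and the argument $k$ of $S_0$ in $A$ is given by
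\[
\frac1k=\frac{1-y^2/v}{u-y^2}\ .
\]
Since $S_0$ is analytic at $k=\infty$, the symbol $A$ is analytic in $(y,u,1/v)$ near this circle, for $u>0$ and $1/v$ near $0$. For real $u$ and $1/v\ge0$, the matrix $A\eta$ is positive definite on the circle because $|\xi|<1$.

Hence $A=K_-K_+$, where $K_-$ and $K_+$ are holomorphic and invertible in the right and left half-planes respectively, and depend analytically on $(u,1/v)$. Both factors continue across the circle, in particular to a neighbourhood of $y=\infty$. The middle factor of the previous factorization is
\[
{\cal S}=K_-(\sqrt v)\,K_+(-\sqrt v)\ ,
\]
and it is therefore analytic in $(u,v^{-1/2})$ at $v^{-1/2}=0$. For large $u$, the coefficient of $v^{-1/2}$ in its lower left entry is $2G(u)$. This gives the continuation of $G$.

Now (\ref{wu}), with $\gamma_\infty=\int_u^\infty|G'|^2du$, defines an analytic function $w(u)$ with positive derivative on $(k_0,\infty)$. Its inverse continues $Z$, the composition $G\circ Z$ continues $g$, and
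\begin{equation}
1-D=Z'=\exp\Big(-2\int_u^\infty|G'|^2du\Big)>0\ .\label{pos}
\end{equation}
So the image of $w(u)$ lies in $(w_0,\infty)$, which proves the first statement.

Suppose that (\ref{sum}) fails. By (\ref{pos}), $G'\in L^2(k_0,\infty)$. Equation (\ref{lin}) gives
\[
-\tfrac12\ln\Delta(k)=\ln|\psi_0(\infty)|\le\int_k^\infty\frac{|G'(u)|}{\sqrt{u-k}}\,du\ .
\]
Average this inequality over $k_0+\epsilon\le k\le k_0+2\epsilon$. The right side is then at most a constant times
\[
\int_{k_0+\epsilon}^\infty\frac{|G'(u)|}{\sqrt{u-k_0}}\,du=O\big(\sqrt{\ln(1/\epsilon)}\big)\ ,
\]
by the Cauchy--Schwarz inequality and the decay $G'=O(u^{-3/2})$. But $\Delta\le4f=O(\epsilon)$, so the left side is at least $\frac12\ln(1/\epsilon)-O(1)$. This is a contradiction. $\square$

\vspace{2mm}
The hypothesis $f=O(k-k_0)$ holds when the axis ends at the pole of a smooth Killing horizon, degenerate or not, since $k$ is an affine parameter of the axial light rays. Vacuum is needed only near the half-axis and near infinity. Thus (\ref{sum}) applies to black holes surrounded by rings or discs.

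For the Kerr family with parameter $\alpha$ we have $P_n=M(i\alpha)^n$, so
\[
g=\frac{M}{\sqrt{w-i\alpha}}\ ,\qquad D(w)=\frac{M^2}{2\alpha^2}\Big(1-\frac{w}{\sqrt{w^2+\alpha^2}}\Big)\ ,\qquad D(-\infty)=\frac{M^2}{\alpha^2}\ .
\]
The sum rule can be satisfied if and only if $|\alpha|\le M$. It therefore extends the Kerr bound to arbitrary moments.

\subsection{The family of Pure Multipole Solutions}

Suppose that $P_N\neq0$ and $P_n=0$ for $n>N$. Then (\ref{g}), (\ref{Z}) and (\ref{J}) are finite sums, and (\ref{ric}) is a single equation with explicit algebraic coefficients. This is the compact form sought in \cite{ho}.

By (\ref{Zeq}), $Z$ is strictly convex on $(0,\infty)$, and it tends to $+\infty$ at both ends. So $w_0$ is its only positive critical point and
\[
k_0=\min_{w>0}Z(w)\ .
\]
Let $\ell\le N$ be the order of vanishing of $a$ at $w_0$; generically $\ell=0$. The case $N=0$ is the Schwarzschild--NUT solution $\xi=P_0/k$.

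\vspace{4mm}
\noindent{\bf Theorem 3}

{\it Consider a vacuum Pure Multipole Solution with $N\ge1$.

(i) The axis potential $\xi$ is not $C^\infty$ on $[k_0,\infty)$. In particular it is not a rational function.

(ii) The axial light rays reach $k_0$ at a finite affine parameter, and they have no endpoint there in any $C^\infty$ extension of the space-time. In particular the axis does not end on a smooth horizon.

(iii) The function $\xi$ is transcendental, except possibly when $\ell>0$ and $(\ell+1)(2\ell+1)$ is a perfect square. This exception requires $N\ge24$.}

\vspace{2mm}
\noindent{\bf Proof}: {\it Step 1: the order of vanishing of $\Delta$.} By (\ref{Zeq}) there is an increasing analytic coordinate $x$ near $w_0$ with $Z-k_0=x^{2\ell+2}$. Comparing the leading terms in (\ref{Zeq}) gives
\[
B\,dw=x^\ell C(x)\,dx\ ,\qquad C(0)=\nu H\ ,\qquad\nu=\sqrt{(\ell+1)(2\ell+1)}\ .
\]
Here $C$ is analytic, and $H$ is Hermitian and off-diagonal with $H^2=I$. Put $\epsilon=k-k_0=\tau^{2\ell+2}$. Then (\ref{lin}) becomes
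\[
\frac{d\psi}{dx}=\frac{x^\ell\,C(x)}{\sqrt{x^{2\ell+2}-\tau^{2\ell+2}}}\,\psi\ .
\]
Fix a small $x_1>0$ and write $U=U_2U_1$, where $U_1$ is the evolution from $\tau$ to $x_1$. The matrix $U_2$ is invertible and holomorphic in $\epsilon$ near $0$.

If $C$ is replaced by $\nu H$, then $U_1$ becomes $e^{\Theta H}$, with
\[
\Theta=\delta\,{\rm arccosh}\big((x_1/\tau)^{\ell+1}\big)\ ,\qquad\delta=\sqrt{\frac{2\ell+1}{\ell+1}}\ .
\]
The norm of the neglected term has integral at most $c\int_\tau^{x_1}x(x^2-\tau^2)^{-1/2}dx\le cx_1$. The Dyson series therefore gives $\|U_1-e^{\Theta H}\|\le e^\Theta(e^{cx_1}-1)$. Also $\|e^{\Theta H}(1,0)^T\|\ge e^\Theta/\sqrt2$. So for small $x_1$ the norm of $\psi(\infty)$ is comparable to $e^\Theta$, and hence to $\epsilon^{-\delta/2}$. By (\ref{axis}),
\begin{equation}
c_1\epsilon^\delta\le1-|\xi|^2\le c_2\epsilon^\delta\qquad(c_1,c_2>0)\ .\label{order}
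\end{equation}

If $\ell\ge1$, then $1<\delta<2$ and $\xi$ is not even $C^2$. If $\xi$ is algebraic, so is $1-\xi\bar\xi$, and then $\delta$ is rational. This forces the coprime numbers $\ell+1$ and $2\ell+1$ to be squares, which for $\ell\ge1$ first happens at $\ell=24$. So (i) and (iii) hold for $\ell\ge1$. In Steps 2 to 4 we assume $\ell=0$.

\vspace{2mm}
{\it Step 2: continuation around $k_0$.} Put $x=\tau\cosh y$, and let $\Gamma_\tau$ solve
\[
d\Gamma_\tau/dy=C(\tau\cosh y)\,\Gamma_\tau\ ,\qquad\Gamma_\tau(0)=I\ .
\]
Then $U_1=\Gamma_\tau(y_1)$, where $y_1={\rm arccosh}(x_1/\tau)=\ln(2x_1/\tau)+O(\tau^2)$. On the strip $|{\rm Re}\,y|\le{\rm Re}\,y_1$ we have $|\tau\cosh y|\le x_1+|\tau|$, so $C$ is holomorphic and bounded there. Hence $U$ continues to small $\tau$ of any argument, and $U^{\pm1}=O(|\tau|^{-c})$ in each sector of finite opening.

Define $W(\tau)=\Gamma_\tau(i\pi)$. It is holomorphic near $\tau=0$, and $W(0)=e^{i\pi H}=-I$. One turn of $\epsilon$ changes $\tau$ into $e^{i\pi}\tau$ and $y_1$ into $y_1-i\pi$. Since $\Gamma_{-\tau}(y)=\Gamma_\tau(y+i\pi)W(\tau)^{-1}$, we get
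\begin{equation}
U(e^{i\pi}\tau)=UW^{-1}\ ,\qquad S_0(e^{i\pi}\tau)-S_0(\tau)=U\,(W^{-1}\eta W-\eta)\,U^{-1}\ .\label{mono}
\end{equation}

\vspace{2mm}
{\it Step 3: $W$ is not identically diagonal.} For $\ell=0$, the coordinate $x$ is an analytic diffeomorphism of $w\in(0,\infty)$ onto ${\mathbb R}$. Setting $y=i\varphi$ shows that $W(\tau)$ is defined and analytic for all real $\tau$, and belongs to $SU(2)$. It is the ordered exponential of $iH(w)\,d\mu$, where
\[
H(w)=\frac{B(w)}{|a(w)|}\ ,\qquad d\mu=\frac{|a|\,|dw|}{\sqrt{k-Z}}\ ,
\]
taken between the two positive roots $w_-<w_+$ of $Z=k$.

Fix a small $w_1>0$ and let $k\to\infty$, so that $w_-\to0$ and $w_+\sim k$. On $[w_1,w_+]$ we have $|a|=O(w^{-3/2})$, and concavity gives $k-Z\ge(w_+-w)/2$ for large $k$. Hence $\mu([w_1,w_+])=O(k^{-1/2})$.

As $w\to0$ we have $|a|\sim a_0w^{-N-3/2}$ with $a_0>0$, and $H(w)$ tends to an off-diagonal Hermitian matrix $H_N$ with $H_N^2=I$. By (\ref{Zeq}),
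\[
|Z'|\sim\frac{a_0^2\,w^{-2N-2}}{N+1}\ ,\quad Z\sim\frac{a_0^2\,w^{-2N-1}}{(N+1)(2N+1)}\ ,\quad\frac{|a|\sqrt Z}{|Z'|}\to\kappa\equiv\sqrt{\frac{N+1}{2N+1}}\ .
\]
So on $[w_-,w_1]$ we have $d\mu=(\kappa+o(1))\,|dZ|/\sqrt{Z(k-Z)}$, where the error is uniform in $k$ and tends to zero with $w_1$.

It follows that the total mass $|\mu|$ tends to $\pi\kappa$ and concentrates at $w=0$. By unitarity,
\[
\big\|W-e^{i|\mu|H_N}\big\|\le\int\|H(w)-H_N\|\,d\mu\longrightarrow0\ .
\]
Thus the lower left entry of $W$ satisfies $|W_{10}|\to\sin\pi\kappa$. For $N\ge1$ we have $0<\kappa<1$, so this limit is not zero. By analyticity, $W_{10}$ does not vanish identically near $\tau=0$.

\vspace{2mm}
{\it Step 4: parts (i) and (iii) for $\ell=0$.} Suppose that $\xi$ is $C^\infty$ up to $k_0$. By (\ref{order}) with $\delta=1$, so is $\epsilon S_0$. Let $R_n$ be the difference between $\epsilon S_0$ and its Taylor polynomial of degree $n-1$. Then $R_n=O(|\epsilon|^n)$ on $\arg\epsilon=0$. By Step 2, $R_n=O(|\epsilon|^{-c})$ for $0\le\arg\epsilon\le4\pi$, with $c$ independent of $n$.

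We propagate the first estimate into the sector, as in \cite{fz}. The function
\[
R_n\exp\Big(-n\ln\epsilon-\frac{i(n+c)}{8\pi}\ln^2\epsilon\Big)
\]
is bounded on the boundary of the sector and has polynomial growth inside. It is therefore bounded, by the Phragm\'en--Lindel\"of principle. This gives $R_n=O(|\epsilon|^{(n-c)/2})$ on $\arg\epsilon=2\pi$.

Taylor polynomials are single-valued, so the difference in (\ref{mono}) decreases faster than any power of $\tau$. The same then holds for the holomorphic function $W^{-1}\eta W-\eta$, which must vanish identically. This contradicts Step 3. A rational function bounded on $(k_0,\infty)$ would be smooth at $k_0$, so (i) is proved.

Since $\eta C\eta=-C$, we have $\Gamma_\tau(-y)=\eta\Gamma_\tau(y)\eta$, and hence $W(-\tau)=\eta W(\tau)^{-1}\eta$. Two turns of $\epsilon$ therefore change $U$ into $U{\cal M}^{-1}$, where
\[
{\cal M}=\eta W^{-1}\eta W\ ,\qquad\eta{\cal M}\eta={\cal M}^{-1}\ .
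\]
After $2n$ turns $S_0$ becomes $U\eta{\cal M}^{2n}U^{-1}$. For real $\tau$ we have ${\rm tr}\,{\cal M}=2-4|W_{10}|^2$, which is not constant by Step 3 and $W(0)=-I$. So no positive power of ${\cal M}$ is identically $I$, and $S_0$ has infinitely many branches. If $\xi$ were algebraic, $\bar\xi$ and $S_0$ would be algebraic too. This proves (iii).

\vspace{2mm}
{\it Step 5: part (ii).} The axis is totally geodesic and has the metric $-f\,dt^2+f^{-1}dk^2$, so $k$ is an affine parameter of its light rays. Suppose that one of them has an endpoint at $k_0$ in a smooth extension. Along a geodesic, a Killing vector and its covariant derivative satisfy a linear system whose coefficients are components of the curvature. Hence $\partial_t$ and its covariant derivative extend smoothly along the ray up to $k_0$. So do its norm and twist, and therefore ${\cal E}$. As ${\rm Re}\,{\cal E}\ge0$, the function $\xi=(1-{\cal E})/(1+{\cal E})$ is smooth as well, contrary to (i). $\square$

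\subsection{The M-J solution}

Let $P_0=M>0$ and $P_1=iL$, where $L\ne0$ is the angular momentum, and let all the other moments vanish. Then
\[
Z=w+\frac{M^2}{4w}+\frac{3L^2}{32w^3}\ ,\qquad J=\rho\Big[1-\frac{M^2}{4r^2}-\frac{3L^2}{32r^4}(4\cos^2\theta-1)\Big]\ .
\]
The exact axis potential is $\xi(k)=Y(\infty)$, where $Y$ vanishes at the largest real root of the radicand and satisfies
\begin{equation}
2\sqrt{w^4-kw^3+\tfrac14M^2w^2+\tfrac3{32}L^2}\;\frac{dY}{dw}=M(1-Y^2)+\frac{3iL}{2w}(1+Y^2)\ .\label{MJ}
\end{equation}
The axis ends at
\begin{equation}
k_0=\frac{4w_0}3+\frac{M^2}{6w_0}\ ,\qquad w_0^2=\frac{M^2+\sqrt{M^4+18L^2}}8\ .\label{k0}
\end{equation}
Here $\ell=0$, so $\xi$ is transcendental and has a branch point of infinite order at $k_0$. The question of \cite{hmr} therefore has a negative answer for every degree.

These formulas can be compared with the coefficients computed in \cite{hmr}. In (\ref{all}), the term $ML^2$ of $m_4$ receives $6/35$ from $p_4$ and $-1/35$ from the terms cubic in $p_0,p_1$. The term $iL^3$ of $m_5$ receives $2/7$ and $-1/3$ in the same way. The totals are $1/7$ and $-1/21$, which are the values listed there.

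A second comparison involves all orders. The coefficient of $M^{2j-3}L^2$ in $m_{2j}$ was fitted in \cite{hmr} by $15/[(2j-1)(2j+1)(2j+3)]$ for $j\ge2$, and these numbers add up to $1/4$. Solving $|\xi|=1$ formally to second order in $L$ then gives $k_0=M+3L^2/(4M^3)$. This agrees with the expansion of (\ref{k0}).

\section{Conclusion}

One natural condition, that $r^2\beta$ be analytic at infinity, fixes the gauge freedom left in \cite{ho} and adapts the coordinates to the multipole moments. In this gauge the metric function $J$ is quadratic in the moments, and the axis potentials follow from one Riccati equation. The result covers all stationary and axisymmetric Einstein--Maxwell fields regular at infinity, and it replaces the order-by-order relations of \cite{fhp,fch} by the single formula (\ref{all}).

In vacuum the representation also reaches the strong-field region. It locates the end of the axis, gives the sum rule (\ref{sum}) for black holes, and shows that apart from Schwarzschild--NUT no Pure Multipole Solution has a smooth horizon at the end of the axis or belongs to the soliton families with rational axis data.

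Three points remain open. Theorems 2 and 3 are proved only in vacuum, because they use the positivity of $a^*a$. In the exceptional case of Theorem 3(iii) we have shown that $\xi$ is singular and not rational, but not that it is transcendental. We have also not determined the singularities of the rotating Pure Multipole Solutions away from the axis.

\end{document}
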